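\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\e}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\sK}{\mathsf K}
\newcommand{\sM}{\mathsf M}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Super-resolution by an arbitrary system of sub-wavelength Helmholtz resonators, and the sharp recording time}
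\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study time-reversal above $M$ identical Helmholtz resonators with apertures of size $\e$. Ammari and Zhang proved a super-resolution formula for an infinite recording time, assuming a simple interaction spectrum and a bound on the high-frequency Green function. They suggested that a recording time $T\gg\e^{-2}$ is enough. We remove both assumptions and compute the refocused field with an error that is uniform in $T$ and in the distance to the mirror. For every arrangement there is an integer $\ell\ge0$ such that the full formula holds if and only if $T\gg\e^{-2-\ell}$. Shorter recordings give explicit kinds of partial focusing, described by a finite chain of orthogonal projections. The integer $\ell$ is at most the interpolation degree of the set of apertures, and this bound is attained. It vanishes for almost every arrangement with $M\geq3$, equals $\lfloor M/2\rfloor$ for a regular polygon, and is at least $4$ for the square array of the soda can experiment. For suitable narrow-band signals the sub-wavelength profile is the leading term of the field.
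\end{abstract}

\noindent{\footnotesize Mathematics Subject Classification: 35R30, 35B34, 35L05.}

\noindent{\footnotesize Keywords: super-resolution, time-reversal, Helmholtz resonator, resonance width, recording time.}

\tableofcontents

\section{Introduction}

A wave that is recorded far from its source and sent back in reversed order refocuses on a spot of about half a wavelength. Finer details are carried by evanescent fields, which do not reach the mirror. Small resonators placed near the source can store these details and then release them slowly as propagating waves. This was observed for microwaves in \cite{LRTF}, and for sound in \cite{LFL} with a square array of soda cans. The mirror has to record for as long as the release takes. For bounded cavities, the role of the recording time was analyzed in \cite{BF}.

Ammari and Zhang \cite{AZ} gave the first mathematical theory of the experiment \cite{LFL}. Their model is a rigid plane with $M$ identical cavities, connected to the upper half space by apertures of size $\e$; see \cite{Gad} for a single cavity. The system resonates at frequencies of order $\sqrt\e$. The main theorem \cite[Theorem 2.3]{AZ} exhibits a term of the refocused field which varies on the scale of the array, far below the wavelength $\e^{-1/2}$. It has four limitations.
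\begin{enumerate}
\item The interaction matrix must have simple eigenvalues. This fails for square arrays.
\item The signal must satisfy a condition involving the unknown Green function at high frequencies.
\item The recording time $T$ is infinite. The criterion $T\gg\e^{-2}$ is derived heuristically in \cite[Appendix B]{AZ}, and a rigorous estimate is left open there.
\item The sub-wavelength term is a small correction to the diffraction-limited term.
\end{enumerate}

Later work has concentrated on high-contrast resonators \cite{AZ2,AFGLZ}. Feppon and Ammari \cite{FA} obtained an exact finite-dimensional reduction, and full expansions of the resonances when the capacitance matrix has simple eigenvalues. For a single bubble, Li and Sini proved uniform resolvent estimates \cite{LS1} and a time-domain expansion valid on the scale of the lifetime \cite{LS2}. Resonances whose leading width vanishes were studied for elastic inclusions by Li and Sini \cite{LS3} and by Gao \cite{Gao}. These papers allow multiple eigenvalues and identify the first two orders of the widths; the second is obtained in \cite{Gao} under a positivity condition. In physics, long-lived modes of symmetric structures are well known \cite{AG,Tsi}. To our knowledge, neither an unconditional lower bound on all the widths of such a system nor a finite-time version of the theorem of \cite{AZ} was available.

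In this paper we remove the four limitations. We construct an $M\times M$ dissipative matrix $H$ which describes the resonant field for all times (Theorem \ref{thm-green}). We show that every width is asymptotic to a constant times an integer power of $\e$, and we bound these powers through polynomial interpolation at the apertures (Theorem \ref{thm-width}). The bound is attained (Proposition \ref{prop-ex}). Our main result, Theorem \ref{thm-main}, gives the refocused field for a finite recording time. It yields a necessary and sufficient condition on $T$ (Corollary \ref{cor-main}). The criterion $T\gg\e^{-2}$ turns out to be correct for almost every arrangement of at least three resonators. It is false for the square array of \cite{LFL}, which in this model needs at least $T\gg\e^{-6}$.

Several tools are borrowed. The integral equation on the apertures is that of \cite{AZ}, and exact reductions of the same kind appear in \cite{FA,Gao}. Splitting off a linear factor from a matrix function is classical \cite{Mar}. The matrix $H$ plays the role of a Lax--Phillips generator \cite{LP}. The link between powers of a small parameter and polynomial interpolation is known for Hermitian kernel matrices in the flat limit \cite{BU,DB}. The cut-off argument at high frequencies is in the spirit of \cite{RT}.

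Section \ref{sec-main} states the results. Section \ref{sec-pot} collects estimates on layer potentials. Section \ref{sec-H} constructs $H$ and expands the Green function. Section \ref{sec-width} treats the widths, and Section \ref{sec-SR} the time-reversal field. We close with the questions that remain open.

\section{Time-reversal and main results}\label{sec-main}

\subsection{The experiment with a finite recording time}

Let $D=\{x_1^2+x_2^2<1\}\times(-h,0)$, and let $\Lambda\ni0$ be a bounded, smooth, simply connected domain in the plane $\{x_3=0\}$. Let $Z=\{z_1,\dots,z_M\}$ be points of this plane such that the cavities $D_j=z_j+D$ are disjoint. No other condition is imposed on $Z$. Put
\[
\Om^{ex}=\{x_3>0\},\qquad \Om_\e=\Om^{ex}\cup\bigcup_j\big(D_j\cup(z_j+\e\Lambda)\big).
\]
Let $A\ge0$ be the Neumann Laplacian of $\Om_\e$. We write $G_\e(x,y,k)$ for the kernel of $(A-k^2)^{-1}$, continued from $\Im k>0$, and $S(x,y,t)$ for the kernel of $\sin(t\sqrt A)/\sqrt A$. The same kernels for $\Om^{ex}$ are $G^{ex}$ and $S^{ex}$, extended by zero to the cavities. If $y^*$ is the mirror image of $y$, then
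\[
G^{ex}(x,y,k)=\frac{e^{ik|x-y|}}{4\pi|x-y|}+\frac{e^{ik|x-y^*|}}{4\pi|x-y^*|}.
\]

The source $x_0$ and the search point $x$ lie in a fixed compact set $\cO\subset\overline{\Om^{ex}}\setminus Z$ with nonempty interior. Fix $R_0$ such that $\cO$ and the cavities lie in $\{|y|<R_0-1\}$. The mirror is $\Sigma_R=\{|y|=R\}\cap\Om^{ex}$, where $R\ge R_0$ is arbitrary and may depend on $\e$. We put $\Om^R=\Om_\e\cap\{|y|<R\}$.

The source emits a real signal $f$ supported in $[0,L]$. Define
\[
u(y,s)=\int_{\tau<s}f(\tau)S(y,x_0,s-\tau)\,d\tau,\qquad v(y,s)=1_{s+t>0}\,S(y,x,s+t).
\]
The mirror records $u$ and $\p_\nu u$ until time $R+T$, and is then switched off over about one period. Precisely, fix a smooth function $W$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and let $W_T(s)=W(\sqrt\e(s-R-T))$. The recorded data are reversed and emitted as in \cite[Section 2.1]{AZ}. With time measured from the refocusing instant, the resulting field is
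\[
\phi_T(x,t)=\int W_T(s)\int_{\Sigma_R}(v\,\p_\nu u-u\,\p_\nu v)\,d\sigma\,ds .
\]
For smooth $f$ and $T\ge L+|t|$, Green's formula in $\Om^R$ gives
\begin{equation}\label{eq-TR}
\phi_T(x,t)=-\int f(\tau)S(x,x_0,t+\tau)\,d\tau+\Theta[v,u],
\end{equation}
where
\[
\Theta[v,u]=\int\rho(s)\int_{\Om^R}(v\,\p_su-u\,\p_sv)\,dy\,ds,\qquad\rho=-W_T'.
\]
The estimates of Section \ref{sec-SR} show that the right-hand side of \eqref{eq-TR} extends by continuity to $f\in H^2$, and we use it to define $\phi_T$ for such $f$.

Let $\check f(k)=\int f(t)e^{ikt}dt$. The first term of \eqref{eq-TR} is $-2/\pi$ times the imaging functional of \cite{AZ}. Without resonators it equals
\[
\phi^{ex}(x,t)=-\frac2\pi\int_0^\infty\Im G^{ex}(x,x_0,k)\,\Im\big(\check f(k)e^{ikt}\big)\,dk .
\]

\subsection{Notation and preliminaries}

Throughout, $\e$ is small. Constants depend only on $Z,h,\Lambda,\cO,R_0,W$ and the cut-offs fixed below, and never on $\e$, $R$, $T$ or $t$. We write $a\ll b$ when $a/b\to0$ as $\e\to0$.

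Fix $k_0>0$ such that $(4k_0)^2$ is below the first nonzero Neumann eigenvalue of $D$. With $c_\Lambda>0$ the capacity defined in Section \ref{sec-pot}, put
\[
\tau_1=\sqrt{c_\Lambda/|D|},\qquad \om=\tau_1\sqrt\e .
\]
Let $\cG(x,k)$ be the column vector with entries $G^{ex}(x,z_j,k)$, and $\cG(x)=\cG(x,0)$. Let $\one=(1,\dots,1)^t$ and $J=\one\one^t$. The interaction matrix is
\[
\sK_{ij}=\frac1{2\pi|z_i-z_j|}\quad(i\ne j),\qquad \sK_{ii}=0 .
\]

Let $\cP_n\subset\C^M$ be the space of restrictions to $Z$ of polynomials of degree at most $n$. Let $\cK_n$ be the smallest $\sK$-invariant subspace containing $\cP_n$. The \emph{interpolation degree} $r$ of $Z$ is the least $n$ with $\cP_n=\C^M$. If $m(Z)$ is the largest number of collinear points of $Z$, then by Lemma \ref{lem-segre}
\begin{equation}\label{eq-segre}
r\le\max\big(m(Z)-1,\lfloor M/2\rfloor\big)\le M-1 .
\end{equation}

\subsection{Main results on the resonances and the Green function}

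\begin{thm}\label{thm-green}
There is a matrix
\begin{equation}\label{eq-H}
H=\om I-\frac{c_\Lambda\e\om}{2}(\alpha_0I+\sK)-\frac{ic_\Lambda\e\om^2}{4\pi}J+O(\e^{5/2}),
\end{equation}
where $\alpha_0\in\R$ depends only on $D$, with the following properties.
\begin{enumerate}
\item[(i)] The resonances in $|k|\le2k_0$ are the eigenvalues $k_1,\dots,k_M$ of $H$ and the numbers $-\bar k_j$.
\item[(ii)] There is a Hermitian matrix $Q=I+O(\e)$ such that
\[
\Gamma:=\tfrac i2(QH-H^*Q)\ge C^{-1}\e^{2+r}I .
\]
\item[(iii)] For $x,x_0\in\cO$ and $|k|\le2k_0$,
\[
G_\e(x,x_0,k)=G^{ex}(x,x_0,k)-c_\Lambda\e\,\cG(x,k)^t\cG(x_0,k)+P(k)+\overline{P(-\bar k)}+O(\e^2).
\]
The remainder is holomorphic in $k$, and $P(k)=\Psi(x)(H-k)^{-1}b(x_0)$ with vectors independent of $k$ that satisfy
\begin{equation}\label{eq-Psib}
\Psi(x)=c_\Lambda\e\big(\cG(x)^t+O(\om)\big),\qquad b(x_0)=\tfrac\om2\big(\cG(x_0)+O(\om)\big).
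\end{equation}
\end{enumerate}
\end{thm}

Unlike the remainder in \cite[Theorem 2.1]{AZ}, this one stays small at the resonances. We denote the widths by $\gamma_j=-\Im k_j$, and put
\[
U(t)=e^{-itH},\qquad \Pi(T)=I-U(T)^*U(T).
\]
By (ii), $\frac d{dt}U^*QU=-2U^*\Gamma U\le0$, so $\|U(t)\|\le2$ for $t\ge0$. The matrix $\Pi(T)$ measures the part of the stored wave that has been radiated by time $T$.

\begin{thm}\label{thm-width}
After reordering, there are integers $0=\ell_1\le\dots\le\ell_M=:\ell$ and constants $c_j>0$ such that
\[
\gamma_j=(c_j+o(1))\,\e^{2+\ell_j}.
\]
There are also real orthogonal projections $\Pi_0\le\Pi_1\le\cdots$, independent of $\e$ and commuting with $\sK$, with $\operatorname{rank}\Pi_n=\#\{j:\ell_j\le n\}$, such that the following hold.
\begin{enumerate}
\item[(i)] If $\e^{-2-n}\ll T\ll\e^{-3-n}$, then $\Pi(T)\to\Pi_n$.
\item[(ii)] $\Pi(T)\to I$ if and only if $T\gg\e^{-2-\ell}$.
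\item[(iii)] The range of $\Pi_n$ contains $\cK_n$, and the range of $\Pi_0$ equals $\cK_0$.
\end{enumerate}
In particular $\ell\le r$. Moreover, $\ell=0$ if and only if $\sK$ has simple eigenvalues and no eigenvector orthogonal to $\one$.
\end{thm}

\begin{prop}\label{prop-ex}
\begin{enumerate}
\item[(a)] If $M\ge3$, then $\ell=0$ for almost every $Z$.
\end{enumerate}
Suppose now that $\Lambda$ is a disc centered at $0$.
\begin{enumerate}
\item[(b)] For a regular $M$-gon, $\Pi_n$ is the projection onto $\cP_n$ for every $n$, and $\ell=r=\lfloor M/2\rfloor$.
\item[(c)] For a $p\times p$ square array with $p\ge4$, we have $4\le\ell\le2p-2$.
\item[(d)] For the four collinear points $\pm d,\pm5d$, we have $\ell=r=M-1=3$.
\end{enumerate}
\end{prop}

By (b), the inclusions in Theorem \ref{thm-width}(iii) can all be equalities, and $\ell\le r$ is optimal for every value of $r$. By \eqref{eq-segre}, the regular polygon needs the longest recording among all arrangements with $m(Z)\le\lfloor M/2\rfloor+1$. Example (d) shows that this restriction on $m(Z)$ cannot be dropped.

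\subsection{Main results on the super-resolution}

Put $\widetilde U(s)=U(s)^*$ for $s\ge0$ and $\widetilde U(s)=U(-s)$ for $s<0$.

\begin{thm}\label{thm-main}
Let $f\in H^2(\R)$ be real and supported in $[0,L]$, where $L\ge\e^{-1/2}$. For all $x,x_0\in\cO$, $R\ge R_0$, $t\in\R$ and $T\ge2L+|t|$,
\begin{align*}
\phi_T(x,t)={}&\phi^{ex}(x,t)+O(\mathcal E(f))\\
&-c_\Lambda\e\om\,\Im\int f(\tau)\,\cG(x)^t\Big[\widetilde U(t+\tau)-U(T+t)^*U(T-\tau)\Big]\cG(x_0)\,d\tau,
\end{align*}
where the implied constant is independent of $f$ and $L$, and
\[
\mathcal E(f)=\e^2\|f\|_{L^1}+\e\|k\check f\|_{L^1(|k|<k_0)}+\sqrt{\e L}\,\|k^2\check f\|_{L^2(|k|>k_0/2)}.
\]
\end{thm}

\begin{cor}\label{cor-main}
Fix a real $F\in H^2(\R)$ with compact support in $[0,\infty)$. Let $T\ge\e^{-3/2}$, and put $\zeta_T(x,x_0)=\cG(x)^t\Pi(T)\cG(x_0)$.
\begin{enumerate}
\item[(i)] If $f(t)=\e^{1/4}F(\e^{1/2}t)$, then for $|t|\le\e^{-1}$
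\[
\phi_T(x,t)=\phi^{ex}(x,t)-\frac{c_\Lambda^{3/2}}{\sqrt{|D|}}\,\e^{5/4}\,\Im\Big(\check F(\tau_1)e^{i\om t}\zeta_T(x,x_0)\Big)+o(\e^{5/4}).
\]
If $F\in H^3$, the error is $O(\e^{7/4})$.
\item[(ii)] If $f(t)=\eta F(\eta t)\sin\om t$, with $\int F=2$ and $\e^{3/2}\ll\eta\ll\e$, then
\[
\phi_T(x,0)=-c_\Lambda\e\om\big(\Re\zeta_T(x,x_0)+o(1)\big).
\]
\item[(iii)] If $T\gg\e^{-2-\ell}$, then uniformly on $\cO\times\cO$
\begin{equation}\label{eq-profile}
\zeta_T(x,x_0)\longrightarrow\sum_{j=1}^M\frac1{4\pi^2|x-z_j|\,|x_0-z_j|}.
\end{equation}
Conversely, if \eqref{eq-profile} holds whenever $x=x_0\in\cO$, then $T\gg\e^{-2-\ell}$. If $\e^{-2-n}\ll T\ll\e^{-3-n}$, the limit of $\zeta_T$ is $\cG(x)^t\Pi_n\cG(x_0)$.
\end{enumerate}
\end{cor}

\begin{rmk}
Letting $T\to\infty$ in (i) gives \cite[Theorem 2.3]{AZ} for every arrangement, with $F\in H^2$ as the only condition on the compactly supported signal. We keep the whole term $\phi^{ex}$. Our resonant coefficient is half of the one printed in arXiv:1405.2513, where a factor $1/2$ from a partial fraction decomposition is lost.
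\end{rmk}

\begin{rmk}
In (ii) the diffraction-limited term is negligible. The normalized field converges to a profile that is independent of $\e$, while the wavelength tends to infinity. The profile peaks at the apertures, so the resolution is tied to their positions; compare \cite{Maz}.
\end{rmk}

\begin{rmk}
For a square array, $\cK_0$ consists of vectors invariant under the symmetries of the square. So for $\e^{-2}\ll T\ll\e^{-3}$ the limiting profile does not distinguish $x_0$ from its symmetric images. For the $7\times7$ array, at most $10$ of the $49$ modes have then been recorded.
\end{rmk}

\section{Preliminaries on potential theory}\label{sec-pot}

Let $V$ be the space of distributions in $H^{-1/2}(\R^2)$ supported in $\bar\Lambda$. Its dual is $V^*=H^{1/2}(\Lambda)$, and $(\cdot,\cdot)$ denotes the bilinear pairing. The operator $\mathcal L$ with kernel $(\pi|y-y'|)^{-1}$ is a positive symmetric isomorphism from $V$ to $V^*$ \cite[Lemma 3.1]{AZ}. The capacity is $c_\Lambda=(\mathcal L^{-1}1,1)$. We let $\mathcal L$ act diagonally on $V^M$. We write $e_j\in(V^*)^M$ for the function equal to $1$ on the $j$-th copy of $\Lambda$ and to $0$ on the others.

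Let $G^{in}$ be the Neumann Green function of $D$, and $G^{in}_\perp=G^{in}+1/(|D|k^2)$. The latter is holomorphic for $|k|<4k_0$, even in $k$, and real for real $k$. For $x,y$ near $0$ in the top face,
\[
G_\perp^{in}(x,y,k)=\frac{\cos k|x-y|}{2\pi|x-y|}+g_D(x,y,k),
\]
with $g_D$ jointly analytic. Indeed, subtract from $G^{in}_\perp$ the kernel $\cos(k|x-y|)/(4\pi|x-y|)$ and its image, and reflect evenly in $x_3$ and $y_3$. The result solves the elliptic equation $(\Delta_x+\Delta_y+2k^2)g_D=2/|D|$ near the origin of $\R^6$. We put $\alpha_0=g_D(0,0,0)$.

For a function $g$, let $\iota g=(g(z_j+\e\,\cdot)|_\Lambda)_j$. For $\mu\in V^M$ define
\[
\mathcal V\mu(x)=\begin{cases}\e\,\big(\mu,\iota G^{ex}(x,\cdot,k)\big),&x\in\Om^{ex},\\[2pt]
-\e\,\big(\mu_j,G^{in}_\perp(x-z_j,\e\,\cdot,k)\big),&x\in D_j.\end{cases}
\]
This function satisfies the Neumann condition on the walls, and its normal derivatives agree across the apertures. Moreover,
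\begin{equation}\label{eq-V}
(\Delta+k^2)\mathcal V\mu=0\ \text{ in }\Om^{ex},\qquad(\Delta+k^2)\mathcal V\mu=-\frac{\e(\mu,e_j)}{|D|}\ \text{ in }D_j .
\end{equation}
Let $\cS\mu$ be the exterior trace of $\mathcal V\mu$ minus its interior trace, rescaled by $\iota$.

\begin{lem}\label{lem-S}
We have $\cS=\mathcal L+\e\mathcal R(k,\e)$, where $\mathcal R:V^M\to(V^*)^M$ is symmetric and holomorphic for $|k|\le3k_0$ and small complex $\e$. It satisfies $\overline{\mathcal R(-\bar k,\bar\e)}=\mathcal R(k,\e)$. The blocks of $\mathcal R(k,0)$ have constant kernels, which form the matrix
\[
\alpha_0I+\sK+\frac{ik}{2\pi}J+O(k^2).
\]
Finally, $\|\mathcal V\mu\|_{L^2(\Om^{R_0})}\le C\e\|\mu\|$.
\end{lem}

\begin{proof}
For $i\neq j$, the block $\mathcal R_{ij}$ has kernel $G^{ex}(z_i+\e y,z_j+\e y',k)$. With $s=|y-y'|$, the diagonal blocks have kernel
\[
\frac{e^{ik\e s}+\cos(k\e s)-2}{2\pi\e s}+g_D(\e y,\e y',k).
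\]
These kernels are holomorphic in $(k,\e)$ with values in $H^1(\Lambda\times\Lambda)$. An operator with such a kernel maps $L^2$ to $H^1$, and so does its transpose. By duality and interpolation it maps $V$ to $V^*$. The assertions on $\mathcal R$ follow.

For the last one, pair $\mathcal V\mu$ with a function in $L^2(\Om^{R_0})$. The operators with kernels $G^{ex}$ and $G_\perp^{in}$ map it to functions $g$ of class $H^2$ on half balls of fixed radius around the $z_j$. So it suffices to have $\|\iota g\|_{(V^*)^M}\le C\|g\|_{H^2}$. This follows from the trace theorem, because the $H^1$ norm of $g(z_j+\e\,\cdot)$ on a fixed half ball is at most $C(\|g\|_{L^\infty}+\|\nabla g\|_{L^6})$.
\end{proof}

\section{The multiple resonators problem}\label{sec-H}

\subsection{Reduction to a matrix function}

By Lemma \ref{lem-S}, $\cS$ is invertible, and $\mu^j(k):=\cS^{-1}e_j=\mathcal L^{-1}e_j+O(\e)$. Define
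\[
N_{ij}(k)=\frac{\e}{|D|}(\mu^j,e_i),\qquad \Phi_j=1_{D_j}+\mathcal V\mu^j,\qquad \cF_j(\theta,k)=\e\big(\mu^j,\iota e^{-ik\theta\cdot y}\big)\quad(\theta\in\Sp).
\]
We regard $\Phi$ and $\cF$ as row vectors. The matrix $N$ is symmetric, $\overline{N(-\bar k)}=N(k)$, and the Neumann series gives
\begin{equation}\label{eq-N}
N(k)=\om^2\Big[I-c_\Lambda\e\Big(\alpha_0I+\sK+\frac{ik}{2\pi}J\Big)+O(\e|k|^2+\e^2)\Big].
\end{equation}
Put also
\[
G^\circ(\cdot,x_0,k)=G^{ex}(\cdot,x_0,k)-\mathcal V\cS^{-1}\iota G^{ex}(\cdot,x_0,k).
\]
Neither $\Phi_j$ nor $G^\circ$ jumps across the apertures. By \eqref{eq-V} and the symmetry of $\cS$, in $D_i$ we have
\[
(\Delta+k^2)\Phi_j=(k^2-N)_{ij},\qquad(\Delta+k^2)G^\circ=|D|^{-1}\Phi_i(x_0,k).
\]
Uniqueness for $\Im k>0$ and analytic continuation therefore give
\begin{equation}\label{eq-G}
G_\e(y,x_0,k)=G^\circ(y,x_0,k)+|D|^{-1}\Phi(y,k)\big(N(k)-k^2\big)^{-1}\Phi(x_0,k)^t .
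\end{equation}
The resonances, that is, the characteristic values of the integral equation of \cite{AZ}, are the zeros of $\det(N(k)-k^2)$.

The following estimates hold for $|k|\le3k_0$. They follow from Lemma \ref{lem-S} and Taylor expansion of $G^{ex}$. For $x,x_0\in\cO$,
\begin{equation}\label{eq-near}
\Phi(x,k)=c_\Lambda\e\,\cG(x,k)^t+O(\e^2),\qquad (G^\circ-G^{ex})(x,x_0,k)=-c_\Lambda\e\,\cG(x,k)^t\cG(x_0,k)+O(\e^2).
\end{equation}
In $L^2(\Om^{R_0})$,
\begin{equation}\label{eq-core}
\Phi_j=1_{D_j}+O(\e),\qquad G^\circ(\cdot,x_0,k)=O(1).
\end{equation}
For $y=s\theta\in\Om^{ex}$ with $s\ge R_0$,
\begin{equation}\label{eq-far}
se^{-iks}\Phi(y,k)=\frac{\cF(\theta,k)}{2\pi}+O\Big(\frac\e s\Big),\qquad \cF=O(\e),\qquad se^{-iks}G^\circ(y,x_0,k)=O(1).
\end{equation}

\subsection{The effective matrix and the Green function}\label{sec-lin}

For a holomorphic matrix or row vector $g(k)=\sum g_nk^n$, write $g\{H\}=\sum g_nH^n$. If $\varphi$ is scalar, then $(\varphi g)\{H\}=g\{H\}\varphi(H)$. If $\|H\|=O(\om)$, Cauchy's estimates give
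\[
g\{H\}=g(0)+O\Big(\om\sup_{|k|\le k_0}|g|\Big).
\]

We define $H$ as a solution of
\begin{equation}\label{eq-solvent}
H^2=N\{H\}.
\end{equation}
Put $\delta=\sqrt\e$ and $H=\tau_1\delta X$, and write $N=\om^2(I+\e\,N^{(1)}(k,\e))$ with $N^{(1)}$ jointly holomorphic. The equation becomes
\[
X^2=I+\delta^2N^{(1)}(\cdot,\delta^2)\{\tau_1\delta X\}.
\]
By the implicit function theorem it has a unique solution $X(\delta)$ near $I$, holomorphic near $\delta=0$. The expansion \eqref{eq-H} follows from \eqref{eq-N}. Uniqueness and the symmetry of $\mathcal R$ give
\begin{equation}\label{eq-refl}
\overline{X(-\bar\delta)}=X(\delta).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-green}(i) and (iii)]
Let $N_n$ be the Taylor coefficients of $N$. Subtracting \eqref{eq-solvent}, we find
\[
k^2-N(k)=B(k)(k-H),\qquad B(k)=k+H-\sum_{n\ge1}N_n\sum_{i+j=n-1}k^iH^j .
\]
Since $N-N(0)=O(\e^2)$, we have $B(k)=(k+\om)I+O(\e\om)$ for $|k|\le2k_0$. So $B(k)$ is invertible when $\Re k\ge0$. With the symmetry $k\mapsto-\bar k$, this proves (i).

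For $y\in\Om_\e$ put $\Psi(y)=\Phi(y,\cdot)\{H\}$. Put also
\[
b(x_0)=\frac1{2\pi i}\oint_{|k-\om|=\om/2}(k-H)^{-1}g(k)\,dk,\qquad g(k)=|D|^{-1}B(k)^{-1}\Phi(x_0,k)^t .
\]
On the contour, $(k-H)^{-1}=(k-\om)^{-1}(I+O(\e))$ and $B^{-1}=(k+\om)^{-1}(I+O(\e))$. Hence \eqref{eq-near} and $c_\Lambda\e/|D|=\om^2$ give \eqref{eq-Psib}.

The last term of \eqref{eq-G} is $\Phi(y,k)(H-k)^{-1}g(k)$. Expanding in power series shows that
\[
\big(\Phi(y,k)-\Psi(y)\big)(H-k)^{-1}\quad\text{and}\quad(H-k)^{-1}\big(g(k)-b(x_0)\big)
\]
are holomorphic near the spectrum of $H$. So the principal part of $G_\e(y,x_0,k)$ there is
\begin{equation}\label{eq-P}
P(k)=\Psi(y)(H-k)^{-1}b(x_0).
\end{equation}
By symmetry, $G_\e-P(k)-\overline{P(-\bar k)}$ is holomorphic in $|k|\le2k_0$.

Now let $y=x\in\cO$ and $|k|=2k_0$. The last term of \eqref{eq-G} is $O(\e^2)$. By \eqref{eq-Psib},
\[
P(k)+\overline{P(-\bar k)}=-\frac{2i}{k}\Im\big(\Psi(x)b(x_0)\big)+O(\e^2)=O(\e^2).
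\]
The maximum principle and \eqref{eq-near} prove (iii).
\end{proof}

\subsection{An exact dissipation identity}

Put
\[
\sM=\frac1{8\pi^2|D|}\int_{\Sp}\cF(\theta,\cdot)\{H\}^*\,\cF(\theta,\cdot)\{H\}\,d\theta\ \ge0 .
\]

\begin{lem}\label{lem-diss}
There is a Hermitian matrix $Q=I+O(\e)$ such that
\begin{equation}\label{eq-diss}
\Gamma=\tfrac i2(QH-H^*Q)=\frac1{2\om^2}H^*\sM H .
\end{equation}
\end{lem}

\begin{proof}
Define the holomorphic function
\[
\mathcal M(\kappa,k)=\frac1{8\pi^2|D|}\int_{\Sp}\cF(\theta,\bar\kappa)^*\cF(\theta,k)\,d\theta .
\]
Let $k$ be real. Since $G_\perp^{in}$ is even in $k$, the operator $\cS(k)-\cS(-k)$ comes from the kernel
\[
\frac{2i\sin k|x-y|}{2\pi|x-y|}=\frac{2ik}{8\pi^2}\int_{\Sp}e^{ik\theta\cdot(x-y)}d\theta .
\]
The resolvent identity and $\mu^j(-k)=\overline{\mu^j(k)}$ then give $N(k)-N(-k)=-2ik\mathcal M(k,k)$. Consequently we can write
\begin{equation}\label{eq-two}
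(k+\kappa)\big(N(k)-N(-\kappa)\big)+4ik\kappa\,\mathcal M(\kappa,k)=(k-\kappa)\,\Xi(\kappa,k),
\end{equation}
with $\Xi$ holomorphic, because the left-hand side vanishes when $\kappa=k$. The left-hand side is $O(\e^2)$ for $|k|,|\kappa|\le3k_0$. By the maximum principle in $k$, $\Xi=O(\e^2)$ for $|k|,|\kappa|\le2k_0$. Since $N(\bar\kappa)^*=N(-\kappa)$, we also have $\Xi(\bar k,\bar\kappa)^*=\Xi(\kappa,k)$.

For $g=\sum g_{mn}\kappa^mk^n$, put $g[H]=\sum H^{*m}g_{mn}H^n$. Then $(kg)[H]=g[H]H$ and $(\kappa g)[H]=H^*g[H]$. By \eqref{eq-solvent} and its adjoint, this substitution annihilates $N(k)-k^2$ and $N(-\kappa)-\kappa^2$. It maps $\mathcal M$ to $\sM$. We apply it to \eqref{eq-two}, and use $(k+\kappa)(k^2-\kappa^2)=(k-\kappa)(k+\kappa)^2$. This gives
\[
QH-H^*Q=-i\om^{-2}H^*\sM H,\qquad Q:=\frac{H^2+2H^*H+H^{*2}-\Xi[H]}{4\om^2}.
\]
The matrix $Q$ is Hermitian and equals $I+O(\e)$.
\end{proof}

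For a multi-index $\beta=(\beta_1,\beta_2)$, let $\mathbf z^\beta$ be the row vector $(z_1^\beta,\dots,z_M^\beta)$.

\begin{lem}\label{lem-mom}
For every $\beta$ and every $a\in\C^M$,
\[
|\mathbf z^\beta a|\le C_\beta\,\e^{-1-|\beta|/2}(a^*\Gamma a)^{1/2}+C_\beta\sqrt\e\,|a| .
\]
\end{lem}

\begin{proof}
Let $n=|\beta|$. The monomials in $(\theta_1,\theta_2)$ are linearly independent on $\Sp$. So there is $q\in L^2(\Sp)$ whose integral against $\theta^\beta$ is $\beta!$, and whose integral against every other such monomial of degree at most $n$ is zero. For $y$ in the plane,
\[
\int_{\Sp} q(\theta)e^{-ik\theta\cdot y}d\theta=(-ik)^n\big(y^\beta+k\,g(y,k)\big)
\]
with $g$ entire. Therefore $\int q\cF\,d\theta=(-ik)^nY(k)$, where $Y$ is holomorphic and $Y(k)=c_\Lambda\e(\mathbf z^\beta+O(|k|+\e))$. Substitute $H$ and apply the result to $Ha$. By the Cauchy--Schwarz inequality and \eqref{eq-diss},
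\[
|Y\{H\}H^{n+1}a|\le C(a^*H^*\sM Ha)^{1/2}\le C\om(a^*\Gamma a)^{1/2}.
\]
The left-hand side equals $c_\Lambda\e\om^{n+1}|\mathbf z^\beta a+O(\om|a|)|$.
\end{proof}

The vectors $\mathbf z^\beta$ with $|\beta|\le r$ span $\C^M$. Summing over them and absorbing the last term gives $|a|^2\le C\e^{-2-r}a^*\Gamma a$. This completes the proof of Theorem \ref{thm-green}.

\section{The widths of the resonances}\label{sec-width}

\subsection{Proof of Theorem \ref{thm-width}}

\emph{Step 1: the exponents are integers.} Each eigenvalue $\lambda(\delta)$ of $X(\delta)$ is a convergent Puiseux series \cite[Chapter II]{Kato}. For small $\delta>0$, Theorem \ref{thm-green}(ii) places all eigenvalues in the open lower half plane. By \eqref{eq-refl}, they are in the open upper half plane for $\delta<0$.

Let $a\delta^\nu$ be the first term of the series that is not a real multiple of an integer power of $\delta$. It exists because $\lambda$ is not real. Continue the series to $\arg\delta=n\pi$. The earlier terms stay real, so
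\[
\Im(a\xi^n)\le0\quad\text{for all }n\in\mathbb Z,\qquad\xi=-e^{i\pi\nu}.
\]
The number $\xi$ is a root of unity. If $\xi\ne1$, summing over a period shows that every $a\xi^n$ is real. Then $a$ is real and $\xi=-1$, so $\nu$ is an integer, contrary to our choice. Hence $\xi=1$. Thus $\nu$ is an odd integer and $\Im a<0$.

The corresponding width is asymptotic to $\tau_1|\Im a|\,\e^{(\nu+1)/2}$. It is $O(\e^2)$, because $H-H^*=O(\e^2)$. This defines the integers $\ell_j=(\nu-3)/2\ge0$.

\emph{Step 2: the projections.} Let $\cD_n(\delta)$ be the sum of the generalized eigenspaces of $X(\delta)$ for the branches with $\ell_j>n$. The exponent $\nu$ is unchanged by continuation around $\delta=0$, and by the reflection \eqref{eq-refl}. So the matrix $\prod_{\ell_j>n}(X(\delta)-\lambda_j(\delta))$ is holomorphic near $0$. For small $\delta\ne0$ its kernel is $\cD_n(\delta)$, which has constant dimension.

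The Pl\"ucker coordinates of this kernel can be chosen meromorphic at $0$. Hence it has a limit $\cD_n(0)$ of the same dimension. The limit is stable under complex conjugation, by \eqref{eq-refl}. It is invariant under $\sK$, because $(X-I)/\e\to-\frac12c_\Lambda(\alpha_0I+\sK)$. Let $\Pi_n$ be the orthogonal projection onto $\cD_n(0)^\perp$. These projections are real and increasing, commute with $\sK$, and have the stated ranks.

\emph{Step 3: proof of (i) and (ii).} Put $\hat H=Q^{1/2}HQ^{-1/2}$ and $\hat U(t)=e^{-it\hat H}$. This is a contraction semigroup, and $\hat U(t)=U(t)+O(\e)$ uniformly for $t\ge0$. Triangularize $\hat H$ in an orthonormal basis whose first vectors span $Q^{1/2}\cD_n(\delta)$. Then
\[
\hat U(T)=\begin{pmatrix}U_1&U_2\\0&U_3\end{pmatrix}.
\]
If $T\ll\e^{-3-n}$, then $|\det U_1|=\exp(-T\sum_{\ell_j>n}\gamma_j)\to1$. Since $U_1$ is a contraction, all its singular values tend to $1$. The inequality $U_1U_1^*+U_2U_2^*\le I$ then forces $U_2\to0$. If $T\gg\e^{-2-n}$, then $U_3\to0$ by Lemma \ref{lem-contr}. Hence $U(T)^*U(T)\to I-\Pi_n$, which is (i).

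Statement (ii) follows from Lemma \ref{lem-contr}, together with $\|U(T)\|\ge e^{-T\min_j\gamma_j}$.

\emph{Step 4: proof of (iii).} Consider the nonnegative matrix $\frac i2(\hat H-\hat H^*)=Q^{-1/2}\Gamma Q^{-1/2}$. Its compression to the invariant subspace $Q^{1/2}\cD_n(\delta)$ has trace $\sum_{\ell_j>n}\gamma_j=O(\e^{3+n})$. So $a^*\Gamma a\le C\e^{3+n}|a|^2$ on $\cD_n(\delta)$. By Lemma \ref{lem-mom}, $|\mathbf z^\beta a|\le C\sqrt\e|a|$ on this space for $|\beta|\le n$. In the limit, $\cD_n(0)\perp\cP_n$. The range of $\Pi_n$ is $\sK$-invariant, so it contains $\cK_n$.

Conversely, let $a\perp\cK_0$, and let $H_0$ be the Hermitian matrix formed by the first two terms of \eqref{eq-H}. It preserves $\cK_0^\perp$, and $J$ vanishes on this space. Duhamel's formula gives
\[
|U(T)a-e^{-iTH_0}a|\le CT\e^{5/2}|a| .
\]
For $T=\e^{-9/4}$ we get $|U(T)a|\to|a|$. By (i), $\Pi_0a=0$.

Finally, $\ell=0$ means that $\cK_0=\C^M$, that is, $\one$ is a cyclic vector of the symmetric matrix $\sK$. This is the stated condition. \qed

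\subsection{Proof of Proposition \ref{prop-ex}}

(a) The functions $\det\sK$ and $d(Z)=\det(\one,\sK\one,\dots,\sK^{M-1}\one)$ are real analytic on the connected set of $M$-tuples of distinct points. It suffices to show that $d\not\equiv0$.

For $M\ge2$ we have $\det\sK\not\equiv0$: take widely separated pairs and at most one triangle. For $M=3$, direct computation gives
\[
d=\pm2(\sK_{12}-\sK_{13})(\sK_{13}-\sK_{23})(\sK_{23}-\sK_{12})\not\equiv0 .
\]
Suppose that $d\det\sK\ne0$ for some $M$ points. Then $\one$ is cyclic for $\sK\oplus0$. So it is cyclic for the interaction matrix obtained by adding a distant point. Induction proves (a).

\medskip
For the other parts, note that $Ha=k_ja$ implies $\cF\{H\}a=\cF(\cdot,k_j)a$. So by \eqref{eq-diss},
\begin{equation}\label{eq-upper}
\gamma_j|a|^2\le C\|\cF(\cdot,k_j)a\|^2_{L^2(\Sp)} .
\end{equation}
Let $\mathfrak G\subset O(2)$ be a finite group preserving $Z$. Since $\Lambda$ is a disc, $N$ commutes with the action of $\mathfrak G$ on $\C^M$. By uniqueness, so does $H$.

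Consider a character of $\mathfrak G$ that does not occur in the polynomials of degree less than $n$, and let $a$ transform by it. The density $\sum_ja_j\mu^j$, placed on the apertures, transforms in the same way. Its moments of degree less than $n$ therefore vanish, and $\cF(\theta,k)a=O(\e|k|^n|a|)$. By \eqref{eq-upper}, \emph{all eigenvalues of $H$ on this symmetry class have $\ell_j\ge n$.}

(b) Take the cyclic group of order $M$. Its character of index $q$, with $|q|\le M/2$, first occurs in degree $|q|$. Also, $\cP_n$ is spanned by the characters with $|q|\le n$. So $\Pi_n$ vanishes on $\cP_n^\perp$, and it is the identity on $\cP_n$ by Theorem \ref{thm-width}(iii).

(c) Take the symmetry group of the square, with the determinant as character. A polynomial of this type vanishes on the four axes of symmetry, so it has degree at least $4$. The character occurs in $\C^M$, because for $p\ge4$ some point of $Z$ is off these axes. Hence $\ell\ge4$. Tensor product interpolation gives $r\le2p-2$.

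(d) Order the points as $-5d,-d,d,5d$, and let $a_0=(-1,5,-5,1)^t$. One checks that
\[
2\pi d\,\sK a_0=-\tfrac{31}{60}a_0,\qquad a_0\perp\cP_2 .
\]
Take $\mathfrak G=\{\pm I\}$. On the two-dimensional space of odd vectors, $J=0$, and $\sK$ has simple eigenvalues since it is not a multiple of the identity. By \eqref{eq-H}, $H$ has an odd eigenvector $a=a_0+O(\e)$.

The moments of even degree of the associated density vanish. Those of degree one are $c_\Lambda\e(\mathbf z^\beta a+O(\e))=O(\e^2)$. So
\[
\cF(\theta,k_j)a=O(\e^2\om+\e\om^3)=O(\e^{5/2}).
\]
By \eqref{eq-upper}, $\ell\ge3$. Since $r=3$, equality holds. \qed

\section{Proof of the super-resolution}\label{sec-SR}

Fix an even function $\chi\in C_c^\infty(-k_0,k_0)$ equal to $1$ on $[-k_0/2,k_0/2]$. Let $S_\chi$ be the kernel of $\chi(\sqrt A)\sin(t\sqrt A)/\sqrt A$. There are no real resonances in the support of $\chi$, so Stone's formula gives
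\begin{equation}\label{eq-stone}
S_\chi(y,x,s)=\frac1{2\pi}\int\chi(k)G_\e(y,x,k)\big(e^{-iks}-e^{iks}\big)dk .
\end{equation}
The inverse Fourier transform of $P(k)+\overline{P(-k)}$, with $P$ as in \eqref{eq-P}, is $1_{s>0}E(y,x_0,s)$, where
\[
E(y,x_0,s)=2\Re\big(i\Psi(y)U(s)b(x_0)\big).
\]

\subsection{Low frequencies}

\begin{lem}\label{lem-late}
For $x\in\cO$, $R\ge R_0$, $s\ge R+1$ and all $m,n\geq0$,
\[
\big\|\p_s^m(S_\chi-E)(\cdot,x,s)\big\|_{L^2(\Om^R)}\le C_{m,n}(s-R)^{-n}.
\]
\end{lem}

\begin{proof}
First work in $L^2(\Om^{R_0})$. Write $G_\e=G_{pol}+G_{reg}$, where $G_{pol}=P(k)+\overline{P(-\bar k)}$. By \eqref{eq-G} and \eqref{eq-core}, $G_{reg}$ is bounded on $|k|=2k_0$ uniformly in $\e$, and hence in the whole disc. On the real line,
\[
\chi G_\e-G_{pol}=\chi G_{reg}-(1-\chi)G_{pol}.
\]
The $m$-th derivative of the right-hand side is $O((1+|k|)^{-1-m})$. So its Fourier transform decays rapidly for $|s|\ge1$, together with all derivatives. With \eqref{eq-stone}, this proves the estimate on $\Om^{R_0}$.

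For $|y|\ge R_0$, apply the same argument to $|y|e^{-ik|y|}G_\e(y,x,k)$. Its principal part at the spectrum of $H$ is $|y|\Psi(y)U(|y|)(H-k)^{-1}b(x)$, and \eqref{eq-far} makes all bounds uniform in $y$. We obtain
\[
|\p_s^m(S_\chi-E)(y,x,s)|\le C_{m,n}|y|^{-1}(s-|y|)^{-n-1}\qquad(s\ge|y|+1).
\]
It remains to integrate the square over $R_0<|y|<R$.
\end{proof}

\begin{lem}\label{lem-gram}
Uniformly for $R\ge R_0$,
\[
\int_{\Om^R}\big(\Psi(y)U(R)\big)^*\Psi(y)U(R)\,dy=|D|\,I+O(\e).
\]
\end{lem}

\begin{proof}
By \eqref{eq-core}, the region $\Om^{R_0}$ contributes $|D|U(R)^*U(R)+O(\e)$. For $R_0\le s\le R$, \eqref{eq-far} gives
\[
\Psi(s\theta)U(R)=\frac1{2\pi s}\Big(\cF(\theta,\cdot)\{H\}+O(\e/s)\Big)U(R-s).
\]
The error term has $L^2$ norm $O(\e)$ on the shell. Since $\cF$ is even in $\theta_3$, the main term contributes $|D|\int_0^{R'}U^*\sM U\,ds$, with $R'=R-R_0$. By \eqref{eq-diss},
\[
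\int_0^{R'}U^*\sM U\,ds=\om^2(H^*)^{-1}\big(Q-U(R')^*QU(R')\big)H^{-1}=I-U(R)^*U(R)+O(\e).
\]
In the last step we used $U(R_0)=e^{-i\om R_0}(I+O(\e))$. In particular, the main term is bounded in $L^2$, so the cross terms are $O(\e)$. Adding the two regions proves the lemma.
\end{proof}

\subsection{High frequencies}

The next lemma holds for all times and uses no information on the higher resonances. Put $[g]_m=\sum_{n\in\mathbb Z}\|g\|_{H^m(n,n+1)}$.

\begin{lem}\label{lem-high}
Let $[g]_2<\infty$, and let $w(y,s)=\int g(\tau)(S-S^{ex})(y,x_0,s-\tau)\,d\tau$. For $x,x_0\in\cO$ and all $s\in\R$,
\[
|w(x,s)|+\|\p_sw(s)\|_{L^2(\Om_\e)}+\|\p_s^2w(s)\|_{L^2(\Om_\e)}\le C\sqrt\e\,[g]_2 .
\]
\end{lem}

\begin{proof}
By density we may take $g\in C_c^\infty$. The kernel $S$ is the difference of the retarded and advanced kernels. By time symmetry it suffices to treat the retarded solutions $u^\e$ in $\Om_\e$ and $u^{ex}$ in $\Om^{ex}$, with source $\delta_{x_0}g$. The function $u^{ex}$ is the sum of $g(s-d)/(4\pi d)$ over $d=|y-x_0|$ and $d=|y-x_0^*|$.

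Choose $\psi$ equal to $1$ near the apertures and supported in balls of radius $C\e$, with $|\nabla\psi|\le C/\e$. Then $\|\nabla\psi\|_{L^2}\le C\sqrt\e$. The function $w_1=u^\e-(1-\psi)u^{ex}$ takes values in $H^1(\Om_\e)$. For $\varphi\in H^1(\Om_\e)$ it satisfies
\[
\int_{\Om_\e}\big(\p_s^2w_1\,\varphi+\nabla w_1\cdot\nabla\varphi\big)=\int_{\Om^{ex}}\big(u^{ex}\nabla\psi\cdot\nabla\varphi-\varphi\,\nabla u^{ex}\cdot\nabla\psi\big).
\]
Take $\varphi=\p_sw_1$, integrate in time, and integrate the first term on the right by parts in time. This gives
\[
\sup_s\big(\|\p_sw_1\|+\|\nabla w_1\|\big)\le C\int\big(\|\p_su^{ex}\,\nabla\psi\|+\|\nabla u^{ex}\cdot\nabla\psi\|\big)ds\le C\sqrt\e\,[g]_1 .
\]
The last inequality is Cauchy--Schwarz on unit time intervals. Applying this estimate to $g'$ gives $\|\p_s^2w_1\|\le C\sqrt\e[g]_2$.

The level sets of $d$ meet the support of $\psi$ in area $O(\e^2)$. By the coarea formula, $\|\psi\,\p_s^ju^{ex}\|\le C\e[g]_2$ for $j\le2$. The two $L^2$ bounds follow.

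Near $\cO$ we have $u^\e-u^{ex}=w_1$ and $\Delta w_1=\p_s^2w_1$, with the Neumann condition on the plane. Moreover $\|w_1\|_{L^6(\Om^{ex})}\le C\|\nabla w_1\|$. Local $H^2$ regularity and the Sobolev embedding give the pointwise bound.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}

Write $f=f_<+f_>$, where $\check f_<=\chi\check f$. Let $f_>^-$ be the primitive of $f_>$ with Fourier transform $i(1-\chi)\check f/k$. Both $f_>$ and $f_>^-$ are convolutions of $f$ with distributions that agree with Schwartz functions away from the origin. So for every $n$,
\begin{equation}\label{eq-tail}
|\p^mf_>^-(s)|\le C_{m,n}\operatorname{dist}(s,[0,L])^{-n}\|f\|_{L^1}\quad\text{when }\operatorname{dist}(s,[0,L])\ge1 .
\end{equation}
We use \eqref{eq-tail} outside $[-L,2L]$, and the Cauchy--Schwarz and Plancherel relations inside. This gives
\begin{equation}\label{eq-fhigh}
\sqrt\e\,\big([f_>]_2+[f_>^-]_2\big)\le C\mathcal E(f).
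\end{equation}

\emph{Step 1: the first term of \eqref{eq-TR}.} By Lemma \ref{lem-high} and \eqref{eq-fhigh}, in the contribution of $f_>$ we may replace $S$ by $S^{ex}$, with an error $O(\mathcal E(f))$. By \eqref{eq-stone},
\[
\int f_<(\tau)S(x,x_0,t+\tau)\,d\tau=\frac2\pi\int_0^\infty\Im G_\e(x,x_0,k)\,\Im\big(\chi\check fe^{ikt}\big)dk .
\]
The function $G_\e-G^{ex}-G_{pol}$ is holomorphic and $O(\e)$ by Theorem \ref{thm-green}(iii). It is real at $k=0$. So its imaginary part is $O(\e|k|)$ on the support of $\chi$, and it contributes $O(\mathcal E(f))$.

The term $G_{pol}$ contributes $\int f_<(\tau)S_{pol}(t+\tau)d\tau$, where $S_{pol}(s)=\operatorname{sgn}(s)E(x,x_0,|s|)$. Since $S_{pol}=O(\e\om)$ and $\|f_>\|_{L^1}\le[f_>]_2$, we may replace $f_<$ by $f$ here.

The Green function is symmetric, and hence so is $E(x,x_0,s)$ in $x$ and $x_0$. We insert \eqref{eq-Psib} into $E(x_0,x,s)$ when $s>0$, and into $E(x,x_0,-s)$ when $s<0$. In both cases
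\[
S_{pol}(s)=c_\Lambda\e\om\,\Im\big(\cG(x)^t\widetilde U(s)\cG(x_0)\big)+O(\e^2).
\]
Thus the first term of \eqref{eq-TR} gives $\phi^{ex}$ and the term containing $\widetilde U$, up to $O(\mathcal E(f))$.

\emph{Step 2: the low-frequency part of $\Theta$.} On the support of $\rho$ we have $s=R+T+s'$ with $0\le s'\le\e^{-1/2}$. Also $\int\rho=1$ and $\|\rho^{(j)}\|_{L^1}\le C_j\om^j$. Split $u=u_<+u_>$ and $v=v_<+v_>$, where $u_<$ and $v_<$ are obtained by replacing $S$ with $S_\chi$. Define
\[
a_1=iU(T+s'+t)b(x),\qquad a_2=i\int f(\tau)U(T+s'-\tau)b(x_0)\,d\tau,\qquad p_j=\Psi U(R)a_j .
\]
Then $|a_1|\le C\om$ and $|a_2|\le C\om\|f\|_{L^1}$.

Since $T\ge2L+|t|$, Lemma \ref{lem-late} shows that $v_<=2\Re p_1$ and $u_<=2\Re p_2$ in $L^2(\Om^R)$. The errors, and their time derivatives, are $O(\e^n)$ and $O(\e^n\|f\|_{L^1})$ for every $n$. Moreover $\p_sa_j=-iHa_j$, and $H=\om(I+O(\e))$. So Lemma \ref{lem-gram} gives
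\begin{equation}\label{eq-size}
\|\p_s^jv_<\|_{L^2(\Om^R)}\le C_j\om^{j+1},\qquad\|\p_s^ju_<\|_{L^2(\Om^R)}\le C_j\om^{j+1}\|f\|_{L^1}.
\end{equation}
It also gives, up to $O(\e\om^3\|f\|_{L^1})$,
\[
\int_{\Om^R}(v_<\p_su_<-u_<\p_sv_<)\,dy=4\om\Im\int_{\Om^R}\bar p_1p_2\,dy=4\om|D|\Im(a_1^*a_2).
\]
Now use \eqref{eq-Psib}, the relation $U(s')=e^{-i\om s'}(I+O(\e))$, and $\om^2|D|=c_\Lambda\e$. We obtain
\[
\Theta[v_<,u_<]=c_\Lambda\e\om\,\Im\int f(\tau)\,\cG(x)^tU(T+t)^*U(T-\tau)\cG(x_0)\,d\tau+O(\e^2\|f\|_{L^1}).
\]

\emph{Step 3: the other parts of $\Theta$.} Local elliptic regularity gives $\|(1+A)^{-1}\delta_x\|_{L^2}\le C$. By the spectral theorem, $v_>$ therefore has first and second primitives in $s$ that are bounded in $L^2(\Om_\e)$, uniformly in $s$. For $u'=u_<$ or $u_>$, write
\begin{equation}\label{eq-parts}
\Theta[v_>,u']=\int\!\!\int_{\Om^R}v_>\,\big(2\rho\,\p_su'+\rho'u'\big)\,dy\,ds .
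\end{equation}
For $u'=u_<$, integrate by parts twice in $s$ and use \eqref{eq-size}. This gives
\[
\Theta[v_>,u_<]=O(\om^4\|f\|_{L^1})=O(\e^2\|f\|_{L^1}).
\]
For $u'=u_>$, integrate by parts once. Using also \eqref{eq-size} for $v_<$, we get
\[
|\Theta[v,u_>]|\le C\sup_{s\in\operatorname{supp}\rho}\ \sum_{j=0}^2\|\p_s^ju_>(s)\|_{L^2(\Om^R)} .
\]
Here $u_>(s)=\int f_>(\tau)S(\cdot,x_0,s-\tau)d\tau$. Apply Lemma \ref{lem-high} to $f_>$ and to $f_>^-$. By \eqref{eq-fhigh}, replacing $S$ by $S^{ex}$ changes the three norms by $O(\mathcal E(f))$.

After this replacement, $u_>$ is a sum of terms $\pm f_>(s\mp d)/(4\pi d)$, with $d=|y-x_0|$ or $d=|y-x_0^*|$. On $\Om^R$ we have $s\mp d\ge2L-R_0$. By \eqref{eq-tail} and integration in polar coordinates, these terms and their time derivatives are $O(\e^2\|f\|_{L^1})$ in $L^2(\Om^R)$, uniformly in $R$.

The three steps and \eqref{eq-TR} prove the theorem. \qed

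\subsection{Proof of Corollary \ref{cor-main}}

For $|s|\le C\e^{-3/2}$ we have $U(s)=e^{-i\om s}(I+O(\e^{3/2}|s|))$. So when $L+|t|\ll\e^{-3/2}\leq T$, Theorem \ref{thm-main} gives
\[
\phi_T=\phi^{ex}-c_\Lambda\e\om\,\Im\big(\check f(\om)e^{i\om t}\zeta_T\big)+O\big(\mathcal E(f)+\e^3(L+|t|)\|f\|_{L^1}\big).
\]

(i) Here $L=C\e^{-1/2}$, $\|f\|_{L^1}=O(\e^{-1/4})$ and $\check f(k)=\e^{-1/4}\check F(k/\sqrt\e)$. Since $F\in H^2$, the function $k\check F$ is integrable. So all error terms are $O(\e^{7/4})$, except the last term of $\mathcal E(f)$. That term is at most
\[
C\e^{5/4}\|k^2\check F\|_{L^2(|k|>k_0/(2\sqrt\e))}.
\]
This is $o(\e^{5/4})$, and it is $O(\e^{7/4})$ if $F\in H^3$.

(ii) Here $L=C/\eta$, $\|f\|_{L^1}=O(1)$, and
\[
\check f(k)=\frac1{2i}\Big(\check F\Big(\frac{k+\om}\eta\Big)-\check F\Big(\frac{k-\om}\eta\Big)\Big).
\]
Hence $\check f(\om)\to i$ and $|\phi^{ex}|\le C\|k\check f\|_{L^1}\le C\eta\om$. The error is $O(\e^2+\sqrt\e\,\eta^2+\e^3/\eta)$. Both $\phi^{ex}$ and the error are $o(\e\om)$.

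(iii) The two limits follow from Theorem \ref{thm-width}. Conversely, \eqref{eq-profile} with $x=x_0$ says that $|U(T)\cG(x)|\to0$. The functions $|x-z_j|^{-1}$ are linearly independent on every open set, so the vectors $\cG(x)$, $x\in\cO$, span $\C^M$. Thus $U(T)\to0$, and Theorem \ref{thm-width}(ii) applies. \qed

\section{Concluding remarks}

The super-resolution formula holds for every arrangement of resonators, and the time needed to observe it is exactly of order $\e^{-2-\ell}$, in the sense of Corollary \ref{cor-main}(iii). A recording time $T\gg\e^{-2-n}$ always recovers the patterns given by polynomials of degree at most $n$ on the array. On a regular polygon it recovers nothing more as long as $T\ll\e^{-3-n}$.

Three questions are not settled here.
\begin{enumerate}
\item We found the largest possible $\ell$ among arrangements with at most $\lfloor M/2\rfloor+1$ collinear apertures. Over all arrangements, we only prove that it lies between $\lfloor M/2\rfloor$ and $M-1$, and that it equals $M-1$ for $M=2$ and $M=4$.
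\item For the $7\times7$ array we prove $4\le\ell\le12$, but we do not determine $\ell$.
\item Our constants depend on $Z$, so arrays that grow as $\e\to0$ are not covered.
\end{enumerate}

\appendix
\section{Two elementary lemmas}

\begin{lem}\label{lem-contr}
Let $e^{-itB}$, $t\ge0$, be a contraction semigroup on $\C^n$. If all eigenvalues of $B$ have imaginary part at most $-\gamma\le0$, then $\|e^{-itB}\|\le3^ne^{-\gamma t/n}$.
\end{lem}

\begin{proof}
In a Schur basis, $e^{-itB/n}=B_1+B_2$, with $B_1$ diagonal and $B_2$ strictly upper triangular. We have $\|B_1\|\le e^{-\gamma t/n}\le1$ and $\|B_2\|\le2$. Expand $(B_1+B_2)^n$. The term $B_2^n$ vanishes, and every other term contains a factor $B_1$.
\end{proof}

The next statement is the simplest case of Segre's bound; see \cite{Fat}.

\begin{lem}\label{lem-segre}
The interpolation degree satisfies $r\le n:=\max(m(Z)-1,\lfloor M/2\rfloor)$.
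\end{lem}

\begin{proof}
Fix $z\in Z$. Group the other $M-1\le2n$ points according to the line joining them to $z$, and list them group by group. Each group has at most $n$ points. So the points with numbers $i$ and $i+n$ lie in different groups, and the line through them avoids $z$. Cover each unpaired point by any line avoiding $z$. We have used at most $n$ lines. The product of their equations vanishes on $Z\setminus\{z\}$ and not at $z$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AFGLZ} H. Ammari, B. Fitzpatrick, D. Gontier, H. Lee and H. Zhang, Sub-wavelength focusing of acoustic waves in bubbly media, arXiv:1706.08113.

\bibitem{AZ} H. Ammari and H. Zhang, A mathematical theory of super-resolution by using a system of sub-wavelength Helmholtz resonators, Comm. Math. Phys. 337 (2015), 379--428. Statement numbers refer to arXiv:1405.2513.

\bibitem{AZ2} H. Ammari and H. Zhang, Super-resolution in high contrast media, arXiv:1412.2214.

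\bibitem{AG} A. Asenjo-Garcia, M. Moreno-Cardoner, A. Albrecht, H. J. Kimble and D. E. Chang, Exponential improvement in photon storage fidelities using subradiance and ``selective radiance'' in atomic arrays, Phys. Rev. X 7 (2017), 031024.

\bibitem{BF} C. Bardos and M. Fink, Mathematical foundations of the time reversal mirror, Asymptot. Anal. 29 (2002), 157--182.

\bibitem{BU} S. Barthelm\'e and K. Usevich, Spectral properties of kernel matrices in the flat limit, arXiv:1910.14067.

\bibitem{DB} N. Diab and D. Batenkov, Spectral properties of infinitely smooth kernel matrices in the single cluster limit, with applications to multivariate super-resolution, arXiv:2407.10600.

\bibitem{Fat} G. Fatabbi, Regularity index of fat points in the projective plane, J. Algebra 170 (1994), 916--928.

\bibitem{FA} F. Feppon and H. Ammari, Modal decompositions and point scatterer approximations near the Minnaert resonance frequencies, Stud. Appl. Math. 149 (2022), doi:10.1111/sapm.12493.

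\bibitem{Gad} R. R. Gadyl'shin, Existence and asymptotics of poles with small imaginary part for the Helmholtz resonator, Russian Math. Surveys 52 (1997), 1--72.

\bibitem{Gao} Y. Gao, A uniform pole-subtracted limiting absorption principle for high-contrast elastic resonator clusters, arXiv:2608.09367.

\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, Springer, 1966.

\bibitem{LP} P. D. Lax and R. S. Phillips, \emph{Scattering Theory}, Academic Press, 1967.

\bibitem{LFL} F. Lemoult, M. Fink and G. Lerosey, Acoustic resonators for far-field control of sound on a subwavelength scale, Phys. Rev. Lett. 107 (2011), 064301.

\bibitem{LRTF} G. Lerosey, J. de Rosny, A. Tourin and M. Fink, Focusing beyond the diffraction limit with far-field time reversal, Science 315 (2007), 1120--1122.

\bibitem{LS1} L. Li and M. Sini, Uniform resolvent estimates for subwavelength resonators: the Minnaert bubble case, arXiv:2406.02192.

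\bibitem{LS2} L. Li and M. Sini, Uniform space and time behavior for acoustic resonators, arXiv:2410.09630.

\bibitem{LS3} L. Li and M. Sini, High-contrast transmission resonances for the Lam\'e system, arXiv:2601.10290.

\bibitem{Mar} A. S. Markus, \emph{Introduction to the Spectral Theory of Polynomial Operator Pencils}, Amer. Math. Soc., 1988.

\bibitem{Maz} A. A. Maznev et al., Extraordinary focusing of sound above a soda can array without time reversal, New J. Phys. 17 (2015), 042001.

\bibitem{RT} J. Rauch and M. Taylor, Potential and scattering theory on wildly perturbed domains, J. Funct. Anal. 18 (1975), 27--59.

\bibitem{Tsi} M. Tsimokha et al., Acoustic resonators: symmetry classification and multipolar content of the eigenmodes, arXiv:2110.11220.

\end{thebibliography}
\end{document}
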